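# Differential towers of groups are wreath products, and the Miller–Reiner conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite tower of finite groups satisfying $\mathrm{Res}\,\mathrm{Ind}-\mathrm{Ind}\,\mathrm{Res}=r$ is a tower of wreath products $H\wr S_n$. This proves a conjecture of Gaetz, previously known for $r=1$ and $r$ prime. We then disprove the conjecture of Miller and Reiner that $UD+tI$ has a Smith normal form over $\mathbb Z[t]$ in every $r$-differential poset. It fails for every even $r\ge4$ and every $r\ge 360$. In contrast, it holds for every tower of groups. From this we deduce a conjecture of Agarwal and Gaetz on critical groups.

## 1. Introduction

Let $P$ be a graded poset with a least element and finite ranks $P_n$. Put $p_n=|P_n|$, with $p_n=0$ for $n<0$. The up map $U_n:\mathbb ZP_n\to\mathbb ZP_{n+1}$ sends an element to the sum of its upper covers, and the down map $D_{n+1}$ is its transpose. The poset is *$r$-differential* [St] if
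$$DU-UD=rI. \tag{1}$$
The basic example is $Y^r$, where $Y$ is Young's lattice.

For a tower of finite groups $1=G_0\le G_1\le\cdots$, replace $\mathbb ZP_n$ by the character ring $R(G_n)$, and let $U$ and $D$ be induction and restriction. The tower is *$r$-dual* [Ga] if (1) holds. If the branching is also multiplicity-free, the tower is *$r$-differential* [MR], and its Bratteli diagram is a differential poset. A finite tower $G_0\le\dots\le G_\nu$ is $r$-dual *of height $\nu$* if (1) holds on $R(G_n)$ for $n<\nu$. *Partial $r$-differential posets of height $\nu$* are defined in the same way.

Let $H$ be a group of order $r$ with character degrees $d_1,\dots,d_c$. Okada [Ok] showed that the groups $H\wr S_n$ form an $r$-dual tower with Bratteli diagram $d_1Y\times\dots\times d_cY$. Here $dY$ is $Y$ with every edge given multiplicity $d$.

### Previous results

Agarwal and Gaetz [AG] studied critical groups of representations in differential towers. The scope of their theory depends on two conjectures.

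**Gaetz's conjecture** [Ga, Conjecture 1.6] says that Okada's examples are the only $r$-dual towers. Gaetz proved this for $r=1$ and $r$ prime, using the classification of complex reflection groups.

**The Miller–Reiner conjecture** [MR, Conjecture 1.1] says that $UD+tI$ (equivalently, $DU+tI$) has a Smith normal form over $\mathbb Z[t]$ on every rank of every differential poset. Its companion [MR, Conjecture 2.4] says that every $U_n$ has free cokernel, or equivalently that every down map is surjective. Miller and Reiner proved both for the Fibonacci posets. The main conjecture was proved for $Y$ by Cai and Stanley [CS], and for a class of posets containing $Y^r$ by Shah [Sh]. Shah also credits the case $Y^r$ to unpublished work of Nie.

### New results

**Theorem A.** *Let $(G_n)$ be an $r$-dual tower that is infinite or has height at least $3$, and let $H=G_1$. There are isomorphisms $G_n\cong H\wr S_n$ that carry the given inclusions to the standard ones.*

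This proves Gaetz's conjecture. In a differential tower $H$ must be abelian, so $Y^r$ is the only $r$-differential poset that comes from groups. The proof is elementary. The height $3$ is sharp (Example 2.4).

**Theorem B.** *Let $r\ge4$ be even and put $q=r/2$, or let $r\ge360$ be odd and put $q=2$. Every partial $r$-differential poset extends to an $r$-differential poset with the following property. For each $N\ge1$ there is a rank $n$ such that*

1. *$U_{n-1}D_n+tI$ has no Smith normal form over $\mathbb Z[t]$, and*
2. *$\operatorname{coker}D_n$ contains $(\mathbb Z/q)^N$.*

Thus both conjectures of Miller and Reiner stated above fail for all but finitely many $r$. Moreover, every finite abelian group embeds in the cokernel of some down map. Example 3.5 is a counterexample with $r=4$ and $n=5$ that can be checked by hand. We do not settle the conjectures for $r\le3$ or for odd $r<360$.

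For groups the answer is positive. The critical group of a faithful representation $V$ of $G$ is the finite group $K(V)$ determined by
$$\mathbb Z\oplus K(V)\cong R(G)/(\dim V-\chi_V)$$
(see [BKR]). For a tower, let $p_n$ be the rank of $R(G_n)$, and put
$$\delta_m=p_m-2p_{m-1}+p_{m-2},\qquad F_j(x)=x(x-r)\cdots(x-(j-1)r).$$

**Theorem C.** *In every infinite $r$-dual tower, $UD+tI$ has a Smith normal form over $\mathbb Z[t]$ on each $R(G_n)$. For $r\ge2$ the following also hold.*

1. *With $x$ acting as $UD$,*
$$R(G_n)\cong\bigoplus_{j=0}^n\big(\mathbb Z[x]/(F_{j+1})\big)^{\delta_{n-j}}. \tag{2}$$
2. *Let $1\le k\le n$, $V=\mathrm{Ind}_{G_{n-k}}^{G_n}1$ and $N=r^kn!/(n-k)!$. Let $e_1,e_2,\dots$ be the non-unit invariant factors of $K(\mathrm{Res}^{G_n}_{G_{n-k}}V)$. Then*
$$K(V)\cong(\mathbb Z/N)^{p_n-2p_{n-k}+p_{n-2k}}\oplus\bigoplus_i\mathbb Z/Ne_i .$$

For wreath products with abelian $H$, part 1 is Shah's theorem. Theorem C makes the main formula of Agarwal and Gaetz [AG, Theorem 4.4] unconditional. Part 2 proves [AG, Conjecture 5.7] in the case $r\ge 2$ that they left open, and extends it to nonabelian $H$.

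## 2. Proof of Theorem A

### 2.1. Supports

Let $X_n=G_n/G_{n-1}$, with permutation character $\pi_n$, and put $\pi_0=0$. On $R(G_n)$ the operator $UD$ is multiplication by $\pi_n$. So (1) says that
$$(\mathrm{Ind}_{G_n}^{G_{n+1}}\phi)|_{G_n}=(\pi_n+r)\phi \tag{3}$$
for every class function $\phi$ on $G_n$.

Taking $\phi=1$ gives $\pi_{n+1}|_{G_n}=\pi_n+r$. Hence $|X_n|=rn$ and $|G_n|=r^nn!$. Also, an element $g\in G_n$ moves the same number of points in $X_n$ as in $X_{n+1}$. Write this number as $r\ell(g)$.

An element of $G_n$ either moves all $rn$ points or is conjugate into $G_{n-1}$. By induction, $\ell(g)$ is an integer, and it is positive for $g\ne1$. In particular, $G_n$ acts faithfully on $X_n$.

Equation (3) also gives $\phi(g)=(\mathrm{Ind}\,\phi)(g)/\pi_{n+1}(g)$ for $g\in G_n$. Therefore:

> **(F)** Two elements of $G_n$ that are conjugate in $G_{n+1}$ are conjugate in $G_n$.

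Assume $r\ge2$ until the last paragraph of the proof. Let $L_n=\{g\in G_n:\ell(g)=1\}$, so that $L_1=G_1\setminus\{1\}$. Counting elements of $L_n$ together with a fixed point gives $r(n-1)|L_n|=rn|L_{n-1}|$. Thus $|L_n|=n(r-1)$, and each point of $X_n$ is moved by exactly $r-1$ elements of $L_n$.

Let $S_a\subseteq X_n$ be the support of $a$, that is, the set of points it moves. For $a\in L_n$ we obtain
$$\sum_{b\in L_n}|S_a\cap S_b|=r(r-1). \tag{4}$$

Say that $a,b\in L_n$ *overlap* if their supports meet. This is equivalent to $\ell(ab)\le1$, so it does not depend on $n$. Both $ab$ and $a^{-1}b$ move every point of the symmetric difference of $S_a$ and $S_b$. If $a$ and $b$ overlap, each of these products moves at most $r$ points. Consequently:

> **(H)** If $a$ and $b$ overlap, then $|S_a\cap S_b|\ge r/2$. In case of equality, $a$ and $b$ agree on $S_a\cap S_b$.

**Lemma 2.1.** *Overlapping elements of $L_n$ have the same support.*

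*Proof.* Let $\Omega_n$ be the graph on $L_n$ joining distinct overlapping elements. It is an induced subgraph of $\Omega_{n+1}$. By (4) and (H), all its degrees are at most $2r-4$.

Each component of $\Omega_n$ determines a subset of $X_n$, the union of its supports. These subsets partition $X_n$, and $G_n$ permutes them transitively. If a component has $m$ vertices and its subset has $s$ points, then $mr=s(r-1)$. Hence
$$s=k_nr,\qquad m=k_n(r-1)$$
for an integer $k_n$ dividing $n$. The lemma holds for $n$ exactly when $k_n=1$.

*The case $n=2$.* Suppose $k_2=2$. Then $\Omega_2$ is connected on $2r-2$ vertices, and by the degree bound it is not complete. Choose non-overlapping $a,c$ with a common neighbour $b$. Then $X_2=S_a\sqcup S_c$.

We claim that every $e\in L_2$ agrees with $ac$ on $S_e$. If $e$ overlaps both $a$ and $c$, it meets each support in exactly $r/2$ points, and the claim follows from (H). In particular it holds for $b$. If $e$ does not overlap $c$, then $S_e=S_a$. By (H), both $e$ and $a$ agree with $b$ on $S_a\cap S_b$. So $a^{-1}e$ moves fewer than $r$ points, and $e=a$. Likewise $e=c$ if $e$ does not overlap $a$. This proves the claim.

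Distinct overlapping elements $e,e'\in L_2$ therefore agree on $S_e\cap S_{e'}$. Since $e^{-1}e'$ moves at least $r$ points, this intersection has exactly $r/2$ points. By (4), every vertex of $\Omega_2$ has degree $2r-4$, the largest possible. So $\Omega_2$ is a whole component of $\Omega_3$. This gives $k_3=2$, which does not divide $3$. Hence $k_2=1$.

*Induction for $n\ge3$.* Let $E_n$ be the number of ordered overlapping pairs $(a,b)$ in $L_n$, including those with $a=b$. By (4),
$$\sum_{a,b\in L_n}|S_a\cap S_b|=rn(r-1)^2 .$$
So the lemma holds for $n$ if and only if $E_n=n(r-1)^2$.

A pair $(a,b)$ has $rn-2r+|S_a\cap S_b|$ common fixed points. Counting overlapping pairs together with a common fixed point gives
$$rnE_{n-1}=r(n-2)E_n+rn(r-1)^2 .$$
For $n\ge3$, the equality $E_{n-1}=(n-1)(r-1)^2$ therefore implies $E_n=n(r-1)^2$. ∎

### 2.2. Blocks

The supports of the elements of $L_n$ now partition $X_n$ into $n$ blocks of size $r$. For a block $B$, let $H_B$ be the subgroup of elements supported in $B$. It has order $r$ and acts regularly on $B$. The elements of $L_1$ overlap pairwise, so $G_1$ is one of the groups $H_B$.

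**Lemma 2.2.** *If $g\in G_n$ preserves a block $B$, then it acts on $B$ as an element of $H_B$.*

*Proof.* After conjugating, assume $H_B=G_1$. For $h\in G_1$, let $f(h)$ be the number of fixed points of $hg$ in $B$. Regularity gives $\sum_hf(h)=r$.

The elements $hg$ agree outside $B$, and each fixes a multiple of $r$ points in $X_n$. So the numbers $f(h)$ are congruent modulo $r$. Either some $f(h)$ equals $r$, and we are done, or all of them equal $1$.

Take $1\ne a\in G_1$. By (F), the element $gag^{-1}\in G_1$ is conjugate to $a$ in $G_1$. So some $hg$ commutes with $a$. Then $a$ permutes the fixed points of $hg$ in $B$ and fixes none of them. Thus $f(h)\ne1$. ∎

Let $A_n$ be the centralizer of $G_n$ in $\mathrm{Sym}(X_n)$. As for any transitive action, $A_n$ acts freely, and two points lie in one $A_n$-orbit exactly when they have the same stabilizer in $G_n$.

Points of one block have the same stabilizer, by Lemma 2.2. Points of different blocks do not, because of the groups $H_B$. So the $A_n$-orbits are the blocks, and $|A_n|=r$.

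The group $\mathrm{Aut}_{A_n}(X_n)$ of permutations commuting with $A_n$ is isomorphic to $A_n\wr S_n$. It contains $G_n$ and has the same order. Hence
$$G_n=\mathrm{Aut}_{A_n}(X_n). \tag{5}$$

**Lemma 2.3.** *For $n\ge1$ there is an isomorphism of $G_n$-sets $X_{n+1}\cong X_n\sqcup B$, where $B$ is a block fixed pointwise by $G_n$.*

*Proof.* Fix $a\in L_1$, and work in either $X_n$ or $X_{n+1}$. By Lemma 2.2, an element $g$ fixes a given point of $S_a$ if and only if $S_g\cap S_a=\varnothing$. This is equivalent to $\ell(ga)=\ell(g)+1$, a condition that is the same for both actions.

So $X_{n+1}$ contains a $G_n$-orbit isomorphic to $X_n$. Its complement has $r$ points. It must be the block containing the coset $G_n$, since $G_n$ fixes that block pointwise. ∎

*End of the proof of Theorem A.* Use Lemma 2.3 to write $X_1\subset X_2\subset\cdots$. Restriction $A_{n+1}\to A_n$ is injective because the action is free, so it is an isomorphism. Thus a single group $A$ acts freely on all the $X_n$. By (5), $G_n=\mathrm{Aut}_A(X_n)$, and $G_n$ acts trivially on $X_{n+1}\setminus X_n$. Choosing one point in each $A$-orbit identifies $(G_n)$ with the standard tower $(A\wr S_n)$. In particular $A\cong G_1$.

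Finally let $r=1$. Then $G_n$ acts as the full symmetric group both on $X_n$ and on the complement of the base point in $X_{n+1}$. The two actions have the same transpositions, namely the elements with $\ell=2$. An automorphism of $S_n$ that preserves transpositions is inner, so the actions are isomorphic. The previous paragraph now applies with $A=1$. ∎

**Example 2.4 (height 2 is not enough).** Let $r=2^m\ge4$. Let $G_2$ be the extraspecial group $2^{1+2m}_+$, and let $G_1$ be an elementary abelian subgroup of order $r$ that meets the centre trivially.

The group $G_2$ has $r^2$ linear characters, with $r$ of them above each character of $G_1$. Its one other irreducible character restricts to the regular character $\rho$ of $G_1$. So $DU\phi=r\phi+\rho$ and $UD\phi=\rho$ for each irreducible character $\phi$ of $G_1$. Hence $1\le G_1\le G_2$ is $r$-dual.

However, the commutator subgroup of $G_2$ has order $2$, whereas that of $H\wr S_2$ has order at least $|H|$. So $G_2$ is not a wreath product $H\wr S_2$.

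## 3. Proof of Theorem B

### 3.1. The obstruction

The matrix $U^{\mathsf T}U=UD+rI$ is positive definite. So every up map is injective, and the rank sizes weakly increase.

**Lemma 3.1.** *Suppose that $p_n\ge2p_{n-1}$ and that $U_{n-1}$ is not injective modulo some prime $p$. Then $M+tI$, where $M=U_{n-1}D_n$, has no Smith normal form over $\mathbb Z[t]$.*

*Proof.* Suppose $\mathrm{diag}(s_1,\dots,s_{p_n})$ is one, with $s_i\mid s_{i+1}$. Since $\det(M+tI)$ is monic, each $s_i$ has leading coefficient $\pm1$.

The matrix $M$ has rank $p_{n-1}\le p_n-p_{n-1}$, so all its eigenspaces have dimension at most $p_n-p_{n-1}$. If $s_i$ has a complex root $\tau$, then $M+\tau I$ has nullity at least $p_n-i+1$. Hence $s_i=\pm1$ for $i\le p_{n-1}$.

Setting $t=0$ shows that $M$ has rank at least $p_{n-1}$ modulo $p$. This contradicts the hypothesis on $U_{n-1}$. ∎

### 3.2. Trades

Write $C(w)$ for the set of upper covers of $w$, and $d(w)$ for its number of lower covers. Relation (1) says two things: $|C(w)|=d(w)+r$, and two distinct elements of equal rank have equally many common upper and lower covers.

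This common number is at most one. Otherwise the two common lower covers would form another such pair one rank lower, and we could descend to rank $0$.

Let $P$ be a partial $r$-differential poset of height $n$, and let $Z\subseteq P_{n-1}$. A *trade at $Z$* is a finite family of nonempty subsets, called *blocks*, of the *support* $\bigcup_{w\in Z}C(w)$. Singleton blocks may be repeated. We require two conditions.

* Two distinct elements lie in exactly one common block if they lie in a common $C(w)$ with $w\in Z$, and in no common block otherwise.
* Every $x\in P_n$ has *cost* at most $r$, where the cost is
$$c(x)=\#\{\text{blocks containing }x\}-\#\{w\in Z:x\in C(w)\}.$$

A trade defines a new rank $P_{n+1}$ with three kinds of elements:

* for each $w\in P_{n-1}\setminus Z$, an element $w^*$ covering exactly $C(w)$;
* for each block, an element covering exactly that block, which we identify with the block;
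* for each $x\in P_n$, a set of $r-c(x)$ *leaves*, each covering only $x$.

Each $x\in P_n$ now has $d(x)+r$ upper covers, and each pair has the right number of common upper covers. So the result is a partial $r$-differential poset of height $n+1$. Trades with disjoint supports can be performed simultaneously.

The empty trade is Wagner's *reflection* [St, §6]. Describing a rank by its blocks is a known device; see [SZ, DDSWY].

Call a nonzero vector $v\in\{0,1,-1\}^{P_n}$ a *$q$-witness* for a trade if

* every $x$ with $v_x\ne0$ has cost exactly $r$ and has all its lower covers in $Z$, and
* the sum of $v$ over every block is divisible by $q$.

An element $x$ with $v_x\ne0$ is then covered only by blocks. Therefore
$$U_nv\equiv0\pmod q. \tag{6}$$

With $r$ and $q$ as in Theorem B, call $u\in P_{n-1}$ a *seed* in the following cases.

* For even $r$: $d(u)=2$, and $d(y)\le q+1$ for all $y\in C(u)$.
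* For odd $r$: $d(u)=4$, exactly $r$ elements $y\in C(u)$ have $d(y)=1$, and the other four have $d(y)=r+1$.

**Proposition 3.2.** *If $u$ is a seed, there is a trade at $\{u\}$, followed by a trade at $C(u)$, such that the second trade has a $q$-witness.*

In both cases of the proof we use the following consequence of the uniqueness of common covers. After the first trade, its blocks are the only elements that cover two members of $C(u)$.

### 3.3. Even $r$

**Lemma 3.3.** *Let $q\ge2$ and $C=A\sqcup B\sqcup E$, with $|A|=|B|=q$ and $|E|\le q+1$. There is a family of blocks of size at most $q+1$, containing each pair of $C$ exactly once, such that:*

* *each point lies in at most $q+1$ blocks, with equality on $A\cup B$;*
* *each block $K$ satisfies $|K\cap A|\equiv|K\cap B|\pmod q$.*

*Proof.* Write $A=\{a_i\}$ and $B=\{b_i\}$, with $i\in\mathbb Z/q$. Identify $E$ with an initial segment of the list $e_0,\dots,e_{q-1},\infty$. Take the nonempty intersections with $C$ of the sets
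$$\{a_i,b_j,e_{i+j}\},\qquad A\cup\{\infty\},\qquad B\cup\{\infty\},\qquad\{e_0,\dots,e_{q-1},\infty\}.$$
The point $\infty$ lies in three of these sets, and every other point lies in $q+1$. The remaining assertions are immediate. ∎

**Lemma 3.4.** *Proposition 3.2 holds for $r=2q\ge4$.*

*Proof.* The set $C(u)$ has $r+2$ elements. Let the blocks of the first trade be all its pairs. Each element of $C(u)$ then has cost $r$.

These blocks are the edges of a complete graph on $2q+2$ vertices. Decompose this graph into $2q+1$ perfect matchings. Let $v$ be $+1$ on the edges of $q$ of the matchings, $-1$ on the edges of $q$ others, and $0$ on the rest of the new rank.

For $y\in C(u)$, the set $C(y)$ has $2q+d(y)$ elements. It splits into a set $A$ of $q$ elements with $v=1$, a set $B$ of $q$ elements with $v=-1$, and a set $E$ of $d(y)\le q+1$ elements with $v=0$. Apply Lemma 3.3 to every $C(y)$, and use all the resulting blocks.

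Every element lies in at most two of the sets $C(y)$, and each contributes at most $q$ to its cost. So we have a trade at $C(u)$. An edge with $v\neq0$ has cost exactly $2q=r$, and both its lower covers lie in $C(u)$. All block sums of $v$ are divisible by $q$. So $v$ is a $q$-witness. ∎

**Example 3.5.** Take $Y^4$ up to rank $3$. The element $u=((1),(1),\varnothing,\varnothing)$ is a seed, since four of its covers have $d=2$ and two have $d=3$.

The first trade replaces $C(u)$ by its $15$ pairs. The second replaces each of the six sets $C(y)$ by a Fano plane, or by a Fano plane with one point deleted. The rank sizes become
$$1,\ 4,\ 14,\ 40,\ 164,\ 656.$$
Modulo $2$, the witness is the sum of the twelve edges of an octahedron on $C(u)$. Every element of rank $5$ covers zero or two of them. By Lemma 3.1, $U_4D_5+tI$ has no Smith normal form over $\mathbb Z[t]$. Repeated reflection completes this to a $4$-differential poset.

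### 3.4. Odd $r$

We use Wilson's theorem [Wi] that there are six mutually orthogonal Latin squares of every order $m>90$. Equivalently, there is a *transversal design* with eight disjoint groups of $m$ points each. This is a family of *transversals*, each meeting every group once, such that any two points of different groups lie in exactly one transversal. Each point lies in $m$ transversals.

**Lemma 3.6.** *Proposition 3.2 holds for odd $r\ge360$.*

*Proof.* The interval $[r/8,r/7]$ has length greater than $3$, so it contains an integer $h\equiv r\pmod3$. Put $g=(r-4h)/3$ and $k=h+1$. Then
$$r=4h+3g,\qquad 45\le h\le g,\qquad 3g\le4h,\qquad |C(u)|=4k+3g.$$

Split $C(u)=W\sqcup T$, where $W$ consists of $4k\le r$ elements with $d=1$. Identify $W$ with $\mathbb F_2^2\times\{1,\dots,k\}$. Split $T$ into three sets $T_\alpha$ of size $g$, indexed by the nonzero $\alpha\in\mathbb F_2^2$.

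*The first trade.* We use three kinds of blocks.

* *Cells* are the pairs $at=\{a,t\}$ with $a\in W$ and $t\in T$. We view them as an array with rows $W$ and columns $T$.
* *$W$-lines* are the quadruples $\mathbb F_2^2\times\{i\}$ and the pairs $\{(\xi,i),(\eta,j)\}$ with $i\ne j$. Such a pair has *type* $\xi+\eta$.
* *$T$-lines* are the pairs inside each $T_\alpha$ and the $g^2$ triples of a Latin square on the three sets $T_\alpha$.

An element of $W$ lies in $3g+1+4h=r+1$ blocks. An element of $T$ lies in $4k+2g-1=r+3-g\le r+1$ blocks. So this is a trade.

An element $a\in W$ has cost $r$ and covers only $u$. So $C(a)$ consists of row $a$ and the $W$-lines through $a$.

For $t\in T$, the set $C(t)$ consists of column $t$ and a remainder $E_t$. Since $|C(t)|\le2r+1\le16k$, we have $|E_t|\le12k$. An element of $E_t$ lies in at most three sets $C(t')$ with $t'\in T$, and in no $C(a)$ with $a\in W$.

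*The second trade.* For $t\in T_\alpha$, the two cosets of $\{0,\alpha\}$ in $\mathbb F_2^2$ divide column $t$ into two *halves* of size $2k$. We use five kinds of blocks.

1. For each $t\in T$, take a transversal design with eight groups of size $2k>90$. Identify two groups with the halves of column $t$, and embed $E_t$ in the other six. Use the nonempty intersections with $C(t)$ of the transversals and of those six groups.
2. For any two cells $at,a't$ in the same half of a column, use $\{o,at,a't\}$, where $o$ is the $W$-line through $a$ and $a'$.
3. Fix $a\in W$ and $\alpha\ne0$, and let $\beta,\gamma$ be the other two nonzero vectors. There are $h\le g$ pairs $o$ of type $\alpha$ through $a$. Assign to them pairwise disjoint perfect matchings between $T_\beta$ and $T_\gamma$. For each edge $tt'$ of the matching assigned to $o$, use $\{o,at,at'\}$.
4. For each $a\in W$, use the set of all $W$-lines through $a$.
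5. Use every pair of cells in a common row that was not covered in step 3.

Every pair inside one of these blocks lies in some $C(a)$ or $C(t)$. Conversely, each pair in $C(t)$ is covered exactly once, in step 1 or 2. In $C(a)$, a pair of cells is covered exactly once, in step 3 or 5, and a pair of $W$-lines is covered exactly once, in step 4.

It remains to check a pair $\{o,at\}$ with $a\in o$ and $t\in T_\alpha$. If $o$ is a quadruple, or a pair of type $0$ or $\alpha$, then exactly one other $a'\in o$ has $a't$ in the same half as $at$. So the pair is covered exactly once, in step 2. Otherwise $o$ is a pair of nonzero type different from $\alpha$, and the pair is covered exactly once, in step 3.

Every block contains exactly zero or two cells. We can now compute the costs.

* A cell shares a row or column with $(3g-1)+(4k-1)=r+2$ other cells. So it lies in $r+2$ blocks and has cost exactly $r$.
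* A $W$-line $o$ lies in $|o|$ blocks from step 4 and in $3g|o|/2$ blocks containing cells. Its cost is $3g|o|/2\le6g\le r$.
* An element of $E_t$ lies in $2k+1$ of the blocks made for $t$ in step 1. Its total cost is at most $6k=6h+6\le7h\le r$.

So this is a trade at $C(u)$, and the indicator vector of the cells is a $2$-witness. ∎

### 3.5. Planting seeds

*Proof of Theorem B.* Fix $N$ and a partial $r$-differential poset. Reflect until the top rank $P_m$ satisfies $p_m\ge2N(r+4)(2r+1)$. Choose distinct $y_1,\dots,y_N\in P_m$. Reflect, choose a leaf $z_i$ above each $y_i$, and reflect again. Now $C(z_i)$ consists of $y_i^*$ and $r$ leaves.

We add four more ranks, making the following trades for all $i$ at once.

1. Trade at $\{z_i\}$. Choose a set $\Sigma_i$ of leaves above $z_i$, of size $2$ if $r$ is even and of size $4$ if $r$ is odd. The blocks are $\Sigma_i$ and all pairs of $C(z_i)$ not contained in $\Sigma_i$. All costs are at most $r-1$. Let $u_i$ be the new element given by the block $\Sigma_i$.
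2. Trade at $\Sigma_i$. For $s\in\Sigma_i$, the set $C(s)$ has $r+1$ elements, including $u_i$. If $r$ is even, apply Lemma 3.3 to both sets $C(s)$, with $E=\{u_i\}$. If $r$ is odd, use the four sets $C(s)$ themselves as blocks. In both cases the costs are at most $r$, and $u_i$ becomes a seed.
3. Make the first trade of Proposition 3.2, at $\{u_i\}$.
4. Make the second trade, at $C(u_i)$, and let $v_i$ be its $q$-witness.

We must check that, at each step, the supports for different $i$ are disjoint. By (1), it suffices to show that the sets at which we trade have no lower covers in common. In steps 1, 2 and 3, their sets of lower covers are $\{y_i\}$, $\{z_i\}$ and $\Sigma_i$. In step 4, the lower covers lie in the support of the $i$-th trade of step 2. This gives the disjointness.

Put $n=m+6$. The supports in step 4 contain at most $N(r+4)(2r+1)\le p_{n-1}/2$ elements in total. Every other element of $P_{n-1}$ receives $r\ge4$ leaves, so $p_n\ge2p_{n-1}$. Assertion 1 now follows from (6) and Lemma 3.1.

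By (6), we can write $U_{n-1}v_i=qw_i$ with $w_i\in\mathbb ZP_n$. Suppose $\sum c_iw_i=U_{n-1}v$ for integers $c_i$ and an integral vector $v$. Injectivity gives $\sum c_iv_i=qv$. The $v_i$ have disjoint supports and nonzero entries $\pm1$, so $q$ divides every $c_i$.

Thus the $w_i$ generate a copy of $(\mathbb Z/q)^N$ in $\operatorname{coker}U_{n-1}$. A matrix and its transpose have the same torsion in their cokernels, so assertion 2 follows.

Finally, repeat this construction for $N=1,2,3,\dots$ in succession, and take the union. ∎

## 4. Proof of Theorem C

By Theorem A, we may assume $G_n=H\wr S_n$. For $r=1$ the assertion is the theorem of Cai and Stanley [CS], so let $r\ge2$.

By Okada's branching rule, $\bigoplus_nR(G_n)$ can be identified with $\Lambda^{\otimes c}$, where $\Lambda$ is the ring of symmetric functions. Under this identification, $U$ is multiplication by $\sum_id_is_1^{(i)}$. The ring $\Lambda^{\otimes c}$ is a polynomial ring over $\mathbb Z$, and one of the $d_i$ equals $1$. So $U$ is injective modulo every prime. Hence each $U_n$ has free cokernel and each $D_n$ is surjective.

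The next lemma is essentially due to Shah [Sh]. We give a short proof.

**Lemma 4.1.** *Let $M,M'$ be free abelian groups of finite rank. Let $U:M\to M'$ be injective with free cokernel of rank $m$, and let $D:M'\to M$ be surjective. Let $x$ act as $DU$ on $M$ and as $UD$ on $M'$. Suppose that*
$$M\cong\bigoplus_{i=1}^k\mathbb Z[x]/(a_i),$$
*where $k<m$ and the $a_i$ are monic with $a_i(0)\ne0$. Put $a_i=1$ for $k<i\le m$. Then $M'\cong\bigoplus_{i=1}^m\mathbb Z[x]/(xa_i)$.*

*Proof.* Let $v_1,\dots,v_k$ generate the summands of $M$, and put $v_i=0$ for $i>k$. The map $D$ induces a surjection
$$\mathbb Z^m\cong M'/UM\longrightarrow M/xM=\bigoplus_{i\le k}\mathbb Z/a_i(0).$$
Represent it by a $k\times m$ integer matrix, and put $e=\prod_i|a_i(0)|$.

For each prime $p\mid e$, the rows with $p\mid a_i(0)$ are independent modulo $p$. Since $k<m$, these rows can be completed, in their positions, to an $m\times m$ matrix of determinant $1$ modulo the $p$-part of $e$. By the Chinese remainder theorem and the surjectivity of $SL_m(\mathbb Z)\to SL_m(\mathbb Z/e)$, some matrix in $SL_m(\mathbb Z)$ has its $i$-th row congruent to the given one modulo $a_i(0)$, for all $i\le k$.

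Hence there are $w_1,\dots,w_m\in M'$ that form a basis modulo $UM$ and satisfy $Dw_i\equiv v_i$ modulo $DUM$. After changing the $w_i$ by elements of $UM$, we have $Dw_i=v_i$.

Now $xw_i=Uv_i$, and $U$ is $\mathbb Z[x]$-linear. So the $w_i$ generate $M'$ over $\mathbb Z[x]$, and $xa_iw_i=0$. The resulting surjection $\bigoplus_i\mathbb Z[x]/(xa_i)\to M'$ is a map between free abelian groups of equal rank. It is therefore an isomorphism. ∎

*Proof of part 1.* We have
$$\sum_m\delta_mz^m=(1-z)^2\prod_{i\ge1}(1-z^i)^{-c}.$$
As $c\ge2$, all $\delta_m$ with $m\geq 0$ are positive, except that $\delta_1=0$ when $c=2$, that is, when $H=\mathbb Z/2$.

Formula (2) is clear for $n=0$. It also holds for $n=1$ and $H=\mathbb Z/2$, since $R(G_1)$ then has basis $1,\pi_1$ with $\pi_1^2=2\pi_1$.

In every other case we pass from $n$ to $n+1$ by Lemma 4.1. The module (2) has $p_n-p_{n-1}$ summands, and this is less than $p_{n+1}-p_n$. With $x$ acting as $DU=UD+r$, their annihilators are the polynomials $F_{j+1}(x-r)$. Since $xF_{j+1}(x-r)=F_{j+2}(x)$, we obtain (2) for $n+1$.

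By (2), $UD$ is conjugate over $\mathbb Z$ to a direct sum of companion matrices of the $F_j$. The characteristic matrix of the companion matrix of $F_j$ is equivalent over $\mathbb Z[t]$ to $\mathrm{diag}(1,\dots,1,F_j(t))$. Since $F_j\mid F_{j+1}$, the matrix $tI-UD$ has a Smith normal form, and so does $UD+tI$. ∎

*Proof of part 2.* Relation (1) gives
$$U^kD^k=F_k(UD),\qquad D^kU^k=F_k(UD+kr).$$
Since $UD$ is a multiplication operator, so are these two. Applying them to the trivial character shows that $U^kD^k$ is multiplication by $\chi_V$ on $R(G_n)$, and that $D^kU^k$ is multiplication by $\chi_{\mathrm{Res}\,V}$ on $R(G_{n-k})$. The character $\chi_V$ contains $\pi_n$, so $V$ is faithful. Therefore
$$Q:=\operatorname{coker}(N-U^kD^k)\cong\mathbb Z\oplus K(V),\qquad Q':=\operatorname{coker}(N-D^kU^k)\cong\mathbb Z\oplus K(\mathrm{Res}\,V).$$

We first count invariant factors. Let $f$ be monic with $f\equiv x^k\pmod r$. The abelian group $\mathbb Z[x]/(F_{j+1},f)$ is generated by $\min(j+1,k)$ elements, and it maps onto $(\mathbb Z/r)^{\min(j+1,k)}$. By (2), the cokernel of $f(UD)$ on $R(G_m)$ thus has exactly
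$$\sum_{j=0}^m\min(j+1,k)\,\delta_{m-j}=p_m-p_{m-k}$$
non-unit invariant factors, counting zeros. Since $r\mid N$, this applies to both $Q$ and $Q'$. So $Q$ has $s=p_n-p_{n-k}$ such factors, and $Q'$ has $p_{n-k}-p_{n-2k}$.

The map $D^k$ is surjective, and $U^k$ has free cokernel of rank $s$. Hence $Q/NQ\cong(\mathbb Z/N)^s$. It follows that
$$Q\cong\bigoplus_{i=1}^s\mathbb Z/Nc_i,\qquad NQ\cong\bigoplus_{i=1}^s\mathbb Z/c_i$$
for some nonnegative integers $c_1\mid\dots\mid c_s$.

The map $U^k$ induces a homomorphism $Q'\to Q$. Its image is $NQ$, because $D^k$ is surjective and $U^kD^k$ acts on $Q$ as $N$. It is also injective. Indeed, if $U^kv=(N-U^kD^k)y$, then $Ny$ lies in the image of $U^k$. As the cokernel of $U^k$ is free, $y=U^ky'$ for some $y'$, and so $v=(N-D^kU^k)y'$.

Thus $NQ\cong Q'$. The $c_i$ therefore consist of $p_n-2p_{n-k}+p_{n-2k}$ ones, the numbers $e_i$, and a single zero. This gives the stated form of $K(V)$. ∎
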